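\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf 1}
\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}\quad}

\title{Strong approximation and exact rate of convergence for the weighted variations of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

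\begin{abstract}
We prove a strong approximation of Koml\'os--Major--Tusn\'ady type for the weighted Hermite and power variations of a fractional Brownian motion, jointly with the motion itself. It determines the exact exponent of the rate in the functional stable limit theorem, in Wasserstein distance for the uniform norm, throughout the range where that theorem holds. The proof combines a coupling inequality for vectors of Skorohod integrals with a Clark--Ocone formula along scales.
\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and put $h=\min(H,1-H)$. For $n\ge2$, the normalized increments $\xi_k=n^H(B_{(k+1)/n}-B_{k/n})$ are standard Gaussian variables with covariance
\[
\rho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big),\qquad |\rho(k)|\le C(1+|k|)^{-2h}.
\]
Throughout the paper, $g$ is an absolutely continuous function whose derivative has polynomial growth, and whose expansion in Hermite polynomials satisfies
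\[
g=\sum_{l\ge q}c_lH_l,\qquad c_q\ne0,\qquad q\ge2,\qquad qh>\tfrac12 .
\]
The main examples are $H_q$ and the centered powers $|x|^\nu-E|\xi_0|^\nu$, $\nu\ge1$. By the Breuer--Major theorem \cite{BM}, the sum $n^{-1/2}\sum_{k<n}g(\xi_k)$ is asymptotically normal with variance $\sigma^2=\sum_{l\ge q}l!\,c_l^2\sum_{k\in\mathbb Z}\rho(k)^l\in(0,\infty)$.

\medskip
In the statistics and the numerical analysis of fractional equations (see, for instance, \cite{GN}) one meets instead the \emph{weighted variations}
\begin{equation}\label{Fn}
F_n^f(t)=\frac1{\sqrt n}\sum_{0\le k<\lfloor nt\rfloor}f(B_{k/n})\,g(\xi_k),\qquad t\in[0,1].
\end{equation}
Their limit is a mixture of Gaussian laws:
\begin{equation}\label{conv}
(B,F_n^f)\ \xrightarrow{\ \mathcal L\ }\ \Big(B,\ \sigma\int_0^\cdot f(B_s)\,dW_s\Big),
\end{equation}
where $W$ is a Brownian motion independent of $B$. Results of this form go back to Nourdin, Nualart and Tudor \cite{NNT}; see also \cite{NN,LT}.

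\medskip
The speed of this convergence was studied by Nourdin, Nualart and Peccati \cite{NNP} for $g=H_2$, and by Ma and Nualart \cite{MN} for $g=H_q$. For a test function $\varphi$ with $2q+1$ bounded derivatives, and under a negative moment condition on $\int_0^1f^2(B_s)ds$, it is shown in \cite{MN} that $E\varphi(F_n^f(1))$ converges at the rate
\begin{equation}\label{old}
n^{-\min(h,\;qh-1/2)} .
\end{equation}
Asymptotic expansions at a fixed time were later obtained for Skorohod integrals \cite{NY}, and for variations of fractional diffusions with $H>1/2$ \cite{YY,Ya}. For unweighted sums, a functional bound with smooth test functions on $L^2([0,1])$ is given in \cite{BC}. To our knowledge, no rate was known for \eqref{conv} itself, which concerns a pair of processes.

\medskip
The purpose of this paper is to find that rate. We do so by constructing both sides of \eqref{conv} on one probability space, as Koml\'os, Major and Tusn\'ady \cite{KMT} did for random walks (see \cite{BLW} for dependent sequences). There is an obstacle that is absent from those works. The process $F_n^f$ is a function of $B$, whereas $W$ has to be independent of the fractional Brownian motion. Hence $B$ must be moved as well, and the cost of moving it enters the rate.

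\medskip
Let $\cC^m$ be the class of $C^m$ functions $f$ such that $|f^{(i)}(x)|\le c_f\exp(c_f|x|^\alpha)$ for $0\le i\le m$, with some $c_f<\infty$ and $0<\alpha<2$. A \emph{coupling} is a probability space carrying fractional Brownian motions $B$ and $\wt B$, and a Brownian motion $W$ independent of $\wt B$. Its error is
\[
\Delta_n^f=\sup_{t\le1}|B_t-\wt B_t|+\sup_{t\le1}\Big|F_n^f(t)-\sigma\int_0^tf(\wt B_s)\,dW_s\Big| .
\]
The infimum $\cW_p(n,f)$ of $\|\Delta_n^f\|_p$ over all couplings is the $p$-Wasserstein distance between the two sides of \eqref{conv}. Put $\kappa=2$ if $g$ is even or odd, and $\kappa=1$ otherwise, and define
\[
\gamma_0=\min\Big\{\frac12,\ \kappa h,\ qh-\frac12\Big\},\qquad
\gamma=\min\Big\{\gamma_0,\ \frac{1+2H}4\Big\},\qquad
\gamma_*=\min\{\gamma_0,\ H\}.
\]
Then $\gamma_*\le\gamma$, with equality unless $q\ge3$ and $\frac1{2q-2}<H<\frac12$.

\begin{thm}\label{main}
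\textup{(a)} For every $n$ there is a coupling such that, for all $f\in\cC^{2q}$, $1\le p<\infty$ and $\varepsilon>0$,
\[
\|\Delta_n^f\|_p\le C\,n^{-\gamma_*+\varepsilon}.
\]
The coupling does not depend on $f$. The constant $C$ does not depend on $n$, and depends on $f$ only through $c_f$ and $\alpha$.

\textup{(b)} If $f\in\cC^{2q}$ has no zeros and $1/f\in\cC^0$, there is a coupling, depending on $f$, such that for all $1\le p<\infty$ and $\varepsilon>0$,
\[
\|\Delta_n^f\|_p\le C\,n^{-\gamma+\varepsilon}.
\]
\end{thm}

The exponent $\gamma$ is optimal.

\begin{thm}\label{lower}
Let $f\in\cC^{2q}$. The following bounds hold for some $c>0$ and all large $n$.

\textup{(a)} If $f(0)\ne0$, then $\cW_1(n,f)\ge c\,n^{-\min(1/2,\,(1+2H)/4)}$.

\textup{(b)} If $H\neq\frac12$, then $\cW_1(n,\exp)\ge c\,n^{1/2-qh}$.

\noindent Moreover, if $g=H_q$, then for every $H\in(\frac1{2q},1-\frac1{2q})$ and $1\le p<\infty$,
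\begin{equation}\label{exact}
\cW_p(n,\exp)=n^{-\gamma+o(1)},\qquad \gamma=\min\Big\{\frac12,\ 2h,\ qh-\frac12,\ \frac{1+2H}4\Big\}.
\end{equation}
\end{thm}

Since $\gamma_*\ge\min(h,qh-\frac12)$, Theorem \ref{main}(a) gives the rate \eqref{old}, up to $n^\varepsilon$, for every Lipschitz functional of the two paths and without any nondegeneracy condition. For $g=H_q$, the exponent $\gamma$ is strictly better than that of \eqref{old} when $\frac1{2q-2}<h<\frac12$. The phase transition of \eqref{old} at $h=\frac1{2q-2}$ does not occur in $\gamma$, but new ones do. For the cubic variation, for example, the exponent changes from $3H-\frac12$ to $\frac{1+2H}4$ at $H=\frac3{10}$. We do not know whether part (b) of Theorem \ref{main} holds for weights with zeros when $\gamma>\gamma_*$.

\medskip
Because one coupling serves all weights, it also applies to diffusions. Let $\cV$ and $\cV_0$ be smooth and bounded, with bounded derivatives, and let $\inf\cV>0$. The solution of $d\cX=\cV(\cX)dB+\cV_0(\cX)dt$, $\cX_0=x_0$, is understood as $\cX=\Upsilon(\cZ)$, where
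\[
\Upsilon'=\cV\circ\Upsilon,\quad\Upsilon(0)=x_0,\qquad \cZ_t=B_t+\int_0^t\mu(\cZ_s)ds,\quad\mu=(\cV_0/\cV)\circ\Upsilon .
\]
We write $\wt\cX$ for the solution driven by $\wt B$.

\begin{cor}\label{cor}
Consider the coupling of Theorem \ref{main}\textup{(a)}.

\textup{(a)} If $f\in\cC^{2q+2}$, the bound of Theorem \ref{main}\textup{(a)} remains true with the weights $f(\cX)$ and $f(\wt\cX)$ in place of $f(B)$ and $f(\wt B)$.

\textup{(b)} Let $\frac14<H<\frac34$, $\nu\ge2$, $m_\nu=E|\xi_0|^\nu$ and $g(x)=|x|^\nu-m_\nu$. Then
\[
\sup_{t\le1}\bigg|\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}\big|n^H(\cX_{\frac{k+1}n}-\cX_{\frac kn})\big|^\nu-\sqrt n\,m_\nu\int_0^t\cV(\cX_s)^\nu ds-\sigma\int_0^t\cV(\wt\cX_s)^\nu dW_s\bigg|
\]
is $O(n^{1/2-2h+\varepsilon})$ in $L^p$, for all $p<\infty$ and $\varepsilon>0$.
\end{cor}

The main tool, Proposition \ref{coupling}, turns the interpolation of \cite{NNP} into a transport. Bounding a Wasserstein distance by the velocity of a Gaussian interpolation is an idea of Otto and Villani \cite{OV}, combined with Stein's method in \cite{LNP,Bo}. Stein kernels were used for strong embeddings by Chatterjee \cite{Ch}, and for asymptotic independence by Tudor \cite{Tu}. Two further ideas give the sharp rate. We place each error on the finer of the two dyadic scales involved, where it is cheap in the uniform norm. We also write the summands as Skorohod integrals by means of a finite range decomposition of $B$, in the spirit of \cite{BGM}, so that the transport acts mainly on the small scales of $B$.

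\medskip
Section 2 introduces this decomposition and proves the coupling inequality. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{lower} in Section 4, which ends with a remark on the exponent $\frac{1+2H}4$. The proofs of two lemmas are left to the Appendix.

\section{Preliminaries}

Let $N$ be the power of two with $n\le N<2n$. The letters $R,L,M$ denote powers of two in $[1,N]$. An interval $[i,j)$ with integer endpoints also stands for the set of integers it contains. We put
\[
\cD_L=\{[iL,(i+1)L):1\le i<N/L\};
\]
note that $[0,L)$ is left out.

For a random variable $A$ and a number $a\ge0$, we write $A\preceq a$ if
\[
\|A\|_p\le C_{p,\varepsilon}\,n^\varepsilon a\qquad\text{for all }p<\infty,\ \varepsilon>0,
\]
uniformly in $n$ and in all indices. Such bounds can be multiplied, added (also in $\ell^2$), integrated and conditioned. They are preserved by maxima over polynomially many terms, and they absorb logarithms, so a sum over $R$ can be replaced by its largest term. If $A$ lies conditionally in a first or second Wiener chaos, it is enough to bound its conditional standard deviation, by hypercontractivity. Finally, $\sup_{t\le2}|\phi(B_t)|\preceq1$ for $\phi\in\cC^0$, by Fernique's theorem.

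\subsection{Fractional Brownian motion}

Let $\WW$ be a white noise on $\mathbb R\times(0,\infty)$, whose points are written $(x,r)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(dx\,dr)$. Fix a nonzero smooth function $\psi$ supported in $[-1,1]$, and put
\[
e_t(x,r)=r^{H-1}\Big(\psi\Big(\frac{t-x}r\Big)-\psi\Big(\frac{-x}r\Big)\Big),\qquad \hat e_k=e_{k+1}-e_k .
\]
By scaling, $\|e_t-e_s\|^2=c|t-s|^{2H}$ with $0<c<\infty$, and we normalize $\psi$ so that $c=1$. Then $b_t=\WW(e_t)$ is a fractional Brownian motion. We realize $B$ by
\[
\beta_t:=B_{t/n}=n^{-H}b_t,\qquad t\in[0,N],
\]
so that $\xi_k=\WW(\hat e_k)$.

Define the cones $K=\{|x|\le2r\}$ and $K_Q=\{\dist(x,Q)\le r\}$, for an interval $Q$, and write $K_k=K_{[k,k+1]}$. For $0\le r\le\infty$, let $\cG_r$ be generated by the noise in $K$ together with the noise at heights above $r$, and let $E_r=E[\,\cdot\,|\cG_r]$. Thus $E_0$ is the identity, and $\cG_\infty$ is generated by the noise in $K$. We include $K$ because it contains the support of the second term of $e_t$, which is common to all $t$.

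A random variable is \emph{local in $Q$} if it depends only on the noise in $K\cup K_Q$, and \emph{local at $k$} if it is local in $[k,k+1]$. For instance, $b_t$ is local at $k$ for $t\in[k,k+1]$. The operators $E_r$ preserve locality. Variables that are local in intervals at mutual distances larger than $2R$ are independent given $\cG_R$. Also,
\begin{equation}\label{cones}
K_k\cap\{r\ge k+1\}\subset K,\qquad K_k\cap\{r<k/3\}\cap K=\emptyset .
\end{equation}

Outside $K$, the function $e_t$ is supported in $\{|x-t|\le r\}$ and bounded by $Cr^{H-1}$. The function $\hat e_k$ is supported in $K_k$ and bounded by $Cr^{H-2}$. Using the Cauchy--Schwarz inequality for $r\le1$, we get
\begin{equation}\label{cov}
\int_{\{r>R\}}\hat e_k^2\le CR^{2H-2},\qquad
\int_{\{r\le R\}\setminus K}|e_t\hat e_k|\le C\Big(1+\int_1^Rr^{2H-2}dr\Big)\preceq R^{H-h}.
\end{equation}
The same bounds hold with $e_{k+s}-e_k$, $s\in[0,1]$, in place of $\hat e_k$. Put
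\[
\lambda_R=R^{H-1}+n^{-H},\qquad\text{so that}\quad n^{-H}R^{H-h}\le C\lambda_R\le C'R^{-h}.
\]

The next lemma, proved in the Appendix, shows that each unit of Hermite rank gains a factor $\lambda_R$ under $E_R$.

\begin{lem}\label{cond}
Let $0\le k,k'<N$ and $R\le1+\min(k,k')$. Let $\zeta=(\xi_k,\xi_{k'})$, or $\zeta=\xi_k$ if $k=k'$.

\textup{(a)} Let $j\le2q$, and let $\Theta$ be a function of $\zeta$ that is orthogonal to the polynomials in $\zeta$ of degree less than $j$, with $\Theta\preceq\vartheta$. Let $U=(E_{r_1}\beta_{t_1},E_{r_2}\beta_{t_2})$ with $r_i\ge0$ and $t_i\in[0,N]$, and let $\Phi=\phi_1\otimes\phi_2$ with $\phi_i\in\cC^j$. Then
\[
E_R[\Phi(U)\Theta]\preceq\vartheta\lambda_R^j .
\]
If $\Phi$ is constant, $\lambda_R$ can be replaced by $R^{H-1}$.

\textup{(b)} If $\phi\in\cC^1$ and $s\in[0,1]$, then $E_R[\phi(\beta_k)(b_{k+s}-b_k)]\preceq\lambda_R$.
\end{lem}

We put $R_-=R/2$ for $R\ge2$, and $1_-=0$.

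\begin{lem}\label{sums}
\textup{(a)} Let $A_1,\dots,A_m\preceq a$ be local in intervals $Q_1,\dots,Q_m$, and suppose that each point lies within distance $R$ of a bounded number of these intervals. Then $\sum_i(A_i-E_RA_i)\preceq a\sqrt m$.

\textup{(b)} Let $a>0$, and let $A_k\preceq1$ be local at $k$, with $E_RA_k\preceq R^{-a}$ for $R\le k+1$. Then, for every interval $Q\subset[0,N)$ of length $\ell$,
\[
\sum_{k\in Q}A_k\preceq\ell^{1/2}+\ell^{1-a}.
\]

\textup{(c)} The conclusion of \textup{(b)} holds with $a=jh$ for $A_k=a_k\phi(\beta_k)\chi(\xi_k)$, where the $a_k$ are bounded constants, $1\le j\le2q$, $\phi\in\cC^j$, and $\chi$ has polynomial growth and Hermite rank at least $j$.
\end{lem}

\begin{proof}
For (a), split the intervals into a bounded number of families, each with mutual distances larger than $2R$, and apply Burkholder's inequality given $\cG_R$.

For (b), Jensen's inequality gives $E_RA_k\preceq(R\wedge(k+1))^{-a}$ for all $R$. Let $L$ be the largest power of two not exceeding $\ell$, and write $A_k=E_LA_k+\sum_{R\le L}(E_{R_-}-E_R)A_k$. The first term contributes $\preceq1+\ell^{1-a}$. For the term of index $R$, cut $Q$ into blocks of length at most $R$. The sum of $E_{R_-}A_k$ over a block is $\preceq1+R^{1-a}$. By (a), this term contributes $\preceq(\ell/R)^{1/2}(1+R^{1-a})\le2(\ell^{1/2}+\ell^{1-a})$.

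Part (c) follows from (b) and Lemma \ref{cond}.
\end{proof}

\subsection{Malliavin calculus}

We denote by $D$ and $\delta$ the derivative and the divergence with respect to $\WW$, and by $\mathbb D^{1,p}$ the usual Sobolev spaces; see \cite{Nu}. Fix $f\in\cC^{2q}$. For $0\le k<N$ put $f_k=f(\beta_k)$, $f_k'=f'(\beta_k)$ and
\[
X_k=f_k\,g(\xi_k),\qquad S_k=X_k-E_\infty X_k,\qquad u_k(x,r)=\1_{K^c}(x,r)\,E_r[D_{x,r}X_k].
\]
For an interval $I$ we write $S_I=\sum_{k\in I}S_k$, $u_I=\sum_{k\in I}u_k$ and $v(I)=\sigma^2\int_If^2(\beta_t)dt$.

Reveal the noise outside $K$ in order of decreasing height. The Clark--Ocone formula then shows that $E_rX_k$ is a continuous martingale as $r$ decreases, with integrand $u_k$. In particular,
\[
S_k=\delta(u_k).
\]
The function $u_k$ is supported in $K_k\setminus K$, so it vanishes for $r\ge k+1$. Moreover $DS_k=DX_k$ outside $K$. By Lemma \ref{cond},
\begin{equation}\label{bias}
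E_\infty X_k\preceq(k+1)^{-qh},\qquad\text{hence}\qquad\sum_{k\in Q}|E_\infty X_k|\preceq1+|Q|^{1-qh}
\end{equation}
for every interval $Q\subset[0,N)$.

Let $\langle\cdot,\cdot\rangle_R$ and $|\cdot|_R$ be the inner product and the norm of $L^2$ on the layer $\{R_-<r\le R\}\setminus K$. Note that $|e_t|_R\le CR^H$.

\begin{lem}\label{layers}
We have $|u_k|_R\preceq\lambda_R^q$, where $\lambda_R$ can be replaced by $R^{H-1}$ if $f$ is constant. If $Q$ is an interval of length $\ell\le R$, then $|DS_Q|_R\preceq\ell^{1/2}$.
\end{lem}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $\||u_k|_R\|_p\le C\|E_{R_-}X_k\|_p$. Both claims are therefore clear for $R=1$. Let $R\ge2$. Then $|u_k|_R=0$ unless $R/2<k+1$, and in that case Lemma \ref{cond} proves the first claim.

Next, $DX_k=n^{-H}f_k'g(\xi_k)e_k+f_kg'(\xi_k)\hat e_k$, and $g'$ has Hermite rank $q-1$. We apply Lemma \ref{sums}(c) at each point of the layer. The support of $DS_Q$ in the layer has area $O(R^2)$, so
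\[
|DS_Q|_R\preceq n^{-H}R^H\ell^{1/2}+R^{H-1}\big(\ell^{1/2}+\ell^{1-(q-1)h}\big).
\]
This is $O(\ell^{1/2})$, because $R^{H-1}\le\ell^{-h}$ and $qh>\frac12$.
\end{proof}

We also need to compare conditional covariances with the limiting variance. For $r\ge0$, put
\[
\Gamma_r(I,J)=\Cov(S_I,S_J\,|\,\cG_r)-E_r\,v(I\cap J).
\]

\begin{lem}\label{gamma}
For $Q,Q'\in\cD_R$ we have $\Gamma_R(Q,Q')\preceq R^{1-\gamma_0}$, and $\Gamma_R(Q,Q')=0$ if $\dist(Q,Q')>2R$.
\end{lem}

This lemma is also proved in the Appendix.

\subsection{Coupling with a mixture of Gaussian laws}

In this subsection the index $i$ runs over any finite set. Let $Y=(Y_l)$ be a finite family of elements of the first chaos. Let $S_i=\delta(u_i)$ and $s_i>0$ belong to $\mathbb D^{1,p}$ for all $p$, and suppose that $\|u_i\|$ and $1/s_i$ have moments of all orders. Put
\[
T_{ij}=\langle u_i,DS_j\rangle-s_i^2\1_{i=j}.
\]
Let $\Lambda$ be any matrix that is a function of $\WW$, has moments of all orders, and satisfies $\Lambda+\Lambda^\top=T+T^\top$. Let $(\eta_i)$ be a standard Gaussian vector independent of $\WW$, and define
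\[
V^0_l=\sum_i\langle u_i,DY_l\rangle\frac{\eta_i}{s_i},\qquad
V^1_j=\sum_i\Lambda_{ji}\frac{\eta_i}{s_i},\qquad
V^2_j=\sum_i\langle u_i,Ds_j\rangle\frac{\eta_i\eta_j-\1_{i=j}}{s_i}.
\]
For $\theta\in[0,\pi/2]$, put
\[
Z_\theta=\big(Y,\ (S_i\cos\theta+s_i\eta_i\sin\theta)_i\big),\qquad V_\theta=\big(V^0,\ V^1\cos\theta+V^2\sin\theta\big).
\]

\begin{prop}\label{coupling}
There are random vectors $Z$ and $\wt Z$ on one probability space, with the laws of $Z_0$ and $Z_{\pi/2}$, such that for every $C^1$ function $\Psi$ and every $p\ge1$,
\begin{equation}\label{transport}
\|\Psi(Z)-\Psi(\wt Z)\|_p\le\int_0^{\pi/2}\|\nabla\Psi(Z_\theta)\cdot V_\theta\|_p\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi(y,z)$ be smooth with compact support. We write $\partial_i=\partial_{z_i}$ and evaluate all derivatives at $Z_\theta$. We have
\[
\frac d{d\theta}E\varphi(Z_\theta)=\sum_iE\big[(s_i\eta_i\cos\theta-S_i\sin\theta)\,\partial_i\varphi\big].
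\]
Integrate by parts in $\eta_i$ in the first term, and use the duality between $\delta$ and $D$ in the second. The derivative becomes
\[
-\sin\theta\,E\Big[\sum_{i,l}\langle u_i,DY_l\rangle\,\partial_i\partial_{y_l}\varphi+\cos\theta\sum_{i,j}T_{ij}\,\partial_i\partial_j\varphi+\sin\theta\sum_{i,j}\eta_j\langle u_i,Ds_j\rangle\,\partial_i\partial_j\varphi\Big].
\]
The Hessian is symmetric, so $T_{ij}$ can be replaced by $\Lambda_{ji}$. On functions of $Z_\theta$, the operator $\sin\theta\,\partial_i$ acts as $s_i^{-1}\partial/\partial\eta_i$. A second integration by parts in $\eta_i$, in each of the three sums, gives
\[
\frac d{d\theta}E\varphi(Z_\theta)=-E[\nabla\varphi(Z_\theta)\cdot V_\theta].
\]
Hence the laws of $Z_\theta$ solve the continuity equation with velocity $\mathbf v_\theta(z)=-E[V_\theta\,|\,Z_\theta=z]$.

We now use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that if a weakly continuous curve of probability measures $\mu_\theta$ on a Euclidean space solves the continuity equation with a Borel velocity satisfying $\iint|\mathbf v_\theta|^2d\mu_\theta\,d\theta<\infty$, then there is a random absolutely continuous path $z_\theta$, with marginals $\mu_\theta$, such that $\dot z_\theta=\mathbf v_\theta(z_\theta)$. Take $Z=z_0$ and $\wt Z=z_{\pi/2}$. The chain rule and the inequalities of Minkowski and Jensen give \eqref{transport}.
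\end{proof}

\section{Proof of Theorem \ref{main}}

In Steps 1--3, the weight $f$ is as in part (b) of the theorem, which includes the case $f\equiv1$, and $M<N$ is a power of two. We will use repeatedly that
\begin{equation}\label{elem}
n^{-H}R^{H+1/2-qh}\le n^{-H}R^{H-\gamma_*}\le Cn^{-\gamma_*}.
\end{equation}

\step{1} \emph{Construction of the coupling.} We apply Proposition \ref{coupling} with index set $\cD_M$, the variables $S_I=\delta(u_I)$, and $s_I=v(I)^{1/2}$. Since $1/f\in\cC^0$,
\begin{equation}\label{smin}
\max_{I\in\cD_M}1/s_I\preceq M^{-1/2}.
\end{equation}
We take $Y=(\beta_t)$, where $t$ runs over the multiples of $n^{-\lceil1/H\rceil}$ in $[0,N]$. The oscillation of $\beta$ between consecutive points of this grid is $\preceq1/n$.

To choose $\Lambda$, view vectors indexed by $\cD_M$ as step functions on $[M,N)$. For $L\ge M$, let $P_L$ be the orthogonal projection that averages over each interval of $\cD_L$ and gives the value zero on $[M,L)$. These projections decrease from the identity $P_M$ to $P_N=0$. Put $\Pi_L=P_L-P_{2L}$, $\bar T=T+T^\top$ and
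\[
\Lambda=\frac12\sum_{M\le L<N}\Pi_L\bar T(P_L+P_{2L}).
\]
Then $\Lambda+\Lambda^\top=\sum_L(P_L\bar TP_L-P_{2L}\bar TP_{2L})=\bar T$, as required. If a vector $\omega$ is a function of $\WW$, then $\omega\cdot V^1$ is centered Gaussian given $\WW$, with standard deviation at most
\begin{equation}\label{V1}
\max_I\frac1{s_I}\ |\Lambda^\top\omega|\le\max_I\frac1{s_I}\sum_{M\le L<N}|P_L\bar T\,\Pi_L\omega| .
\end{equation}

Let $\wt\beta$ be a copy of $\beta$, and let $w$ be a Brownian motion independent of $\wt\beta$. The vector $Z_{\pi/2}$ has the law of
\begin{equation}\label{target}
\Big((\wt\beta_t)_t,\ \Big(\sigma\int_If(\wt\beta_t)\,dw_t\Big)_{I\in\cD_M}\Big).
\end{equation}
Using regular conditional distributions, we construct $\WW$ and $(\wt\beta,w)$ on one space so that $(Y,S)$ and \eqref{target} are the vectors $Z$ and $\wt Z$ of Proposition \ref{coupling}. The coupling is given by $\wt B_t=\wt\beta_{nt}$ and $W_t=n^{-1/2}w_{nt}$.

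\step{2} \emph{The matrix $T$.} For $I,J\in\cD_L$ with $L\ge M$, the sum of the entries of $T$ over $I\times J$ is $T(I,J)=\langle u_I,DS_J\rangle-v(I\cap J)$. We claim that
\begin{equation}\label{T}
T(I,J)\preceq L^{1-\gamma_0}\1_{\{\dist(I,J)\le2L\}}+L^{3/2}\sum_{R>L}\lambda_R^q\,\1_{\{\dist(I,J)\le2R\}},
\end{equation}
where $\lambda_R$ can be replaced by $R^{H-1}$ if $f\equiv1$.

Put $\tau_R(I,J)=\langle u_I,DS_J\rangle_R$, which vanishes if $\dist(I,J)>2R$. For $R>L$, Lemma \ref{layers} gives $\tau_R(I,J)\preceq L\lambda_R^q\cdot L^{1/2}$. This accounts for the second term of \eqref{T}.

Since $\Gamma_0(I,J)=-v(I\cap J)$, the remaining part of $T(I,J)$ is
\begin{equation}\label{tele}
\Gamma_0+\sum_{R\le L}\tau_R=\Gamma_L+\sum_{R\le L}\big(\Gamma_{R_-}+\tau_R-\Gamma_R\big).
\end{equation}
It vanishes if $\dist(I,J)>2L$, and $\Gamma_L\preceq L^{1-\gamma_0}$ by Lemma \ref{gamma}. Because $u_I(x,r)$ is $\cG_r$-measurable, the It\^o isometry gives
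\[
E_R\,\tau_R(I,J)=E_R\langle u_I,u_J\rangle_R=\Cov(E_{R_-}S_I,\,E_{R_-}S_J\,|\,\cG_R).
\]
By the law of total covariance, $\Gamma_R=E_R[\Gamma_{R_-}+\tau_R]$.

Both $\Gamma_{R_-}$ and $\tau_R$ are additive in $I$ and in $J$. So $(\Gamma_{R_-}+\tau_R)(I,J)$ is the sum of the $O(L/R)$ terms $(\Gamma_{R_-}+\tau_R)(Q,Q')$ with $Q,Q'\in\cD_R$, $Q\subset I$, $Q'\subset J$ and $\dist(Q,Q')\le2R$. Each of them is local in the convex hull of $Q\cup Q'$. By Lemmas \ref{gamma} and \ref{layers}, each is
\[
\preceq R^{1-\gamma_0}+R^{3/2-qh}\le2R^{1-\gamma_0}.
\]
Lemma \ref{sums}(a) now bounds the term of index $R$ in \eqref{tele} by $(L/R)^{1/2}R^{1-\gamma_0}$. This is at most $L^{1-\gamma_0}$, since $\gamma_0\le\frac12$, and \eqref{T} follows.

\step{3} \emph{The displacement of $B$.} For $t\in[0,N]$, put
\[
\varsigma_t^2=\sum_{I\in\cD_M}s_I^{-2}\langle u_I,n^{-H}e_t\rangle^2 .
\]
On the grid, this is the variance of $V^0_t$ given $\WW$. We have $\langle u_k,e_t\rangle_R\preceq\lambda_R^qR^H$, and this quantity vanishes unless $|k-t|\le2R+1$. Such indices $k$ meet $O(1+R/M)$ intervals of $\cD_M$, and each interval contains $O(R\wedge M)$ of them. With \eqref{smin}, we obtain
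\begin{equation}\label{V0}
\varsigma_t\preceq\max_R\ n^{-H}R^{H+1/2}\lambda_R^q\min(1,R/M)^{1/2}.
\end{equation}
In particular $\varsigma_t\preceq n^{-\gamma_*}$, by \eqref{elem}. Applying \eqref{transport} to the coordinates $y_t$ shows that, for $a\ge1/n$,
\begin{equation}\label{Bclose}
\varsigma_t\preceq a\ \text{ for all }t\qquad\text{implies}\qquad\sup_{t\le1}|B_t-\wt B_t|\preceq a .
\end{equation}

\step{4} \emph{Proof of part (a).} We carry out Steps 1--3 with the weight $1$ and $M=1$. Then $s_k=\sigma$, $V^2=0$ and
\[
S_k=g(\xi_k)-E_\infty g(\xi_k),\qquad u_k(x,r)=\1_{K^c}(x,r)\,\hat e_k(x,r)\,E_r\,g'(\xi_k).
\]
By \eqref{Bclose}, $\sup_{t\le 1}|B_t-\wt B_t|\preceq n^{-\gamma_*}$.

In the rest of this step $f$ is an arbitrary element of $\cC^{2q}$, and $f_k=f(\beta_k)$, $f'_k=f'(\beta_k)$. For $0\le m\le n$, put $\Psi_m(y,z)=\sum_{1\le k<m}f(y_k)z_k$. By \eqref{bias} and the Burkholder--Davis--Gundy inequality,
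\begin{gather*}
\sqrt n\,F_n^f(m/n)-\Psi_m(Z)\preceq1+n^{1-qh},\\
\sup_{m\le t\le (m+1)\wedge n}\Big|\sigma\int_0^tf(\wt\beta_s)dw_s-\Psi_m(\wt Z)\Big|\preceq1+n^{1/2-H}.
\end{gather*}
Both bounds are $O(n^{1/2-\gamma_*})$. By \eqref{transport}, it remains to show that the three sums in
\[
\nabla\Psi_m(Z_\theta)\cdot V_\theta=\cos\theta\sum_kf_kV^1_k+\cos\theta\sum_kf_k'S_kV^0_k+\sigma\sin\theta\sum_kf'_k\eta_kV^0_k,
\]
taken over $1\le k<m$, are $\preceq n^{1/2-\gamma_*}$.

\medskip\noindent\emph{First sum.} We use \eqref{V1} with $\omega_k=f_k\1_{k<m}$. On $[L,2L)$, and on the interval of $\cD_{2L}$ containing $m$, we have $\Pi_L\omega\preceq1$. Elsewhere $\Pi_L\omega$ is bounded by the oscillation of $f(\beta)$ over an interval of length $2L$, which is $\preceq(L/n)^H$. Hence
\[
|\Pi_L\omega|\preceq\sqrt L+\sqrt n\,(L/n)^H\le2\sqrt n\,(L/n)^{H\wedge\frac12}.
\]
Schur's test and \eqref{T}, with $R^{H-1}$ in place of $\lambda_R$, give
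\[
\|P_L\bar TP_L\|_{\rm op}\le\frac1L\max_{I\in\cD_L}\sum_{J\in\cD_L}|T(I,J)+T(J,I)|\preceq L^{-\gamma_0}+L^{-1/2}\big(1+n^{1-q(1-H)}\big).
\]
Now $(L/n)^{H\wedge\frac12}L^{-\gamma_0}\le Cn^{-\gamma_*}$. The other product is at most $n^{-(H\wedge\frac12)}(1+n^{1-q(1-H)})$. This is $O(n^{-H})$ if $H\le\frac12$, and equals $n^{-1/2}+n^{1/2-qh}$ if $H>\frac12$. So the first sum is $\preceq n^{1/2-\gamma_*}$.

\medskip\noindent\emph{Second sum.} It equals $\sigma^{-1}n^{-H}\sum_i\eta_i\langle u_i,\sum_kf_k'S_ke_k\rangle$. In the layer of index $R$, only the indices $|k-i|\le2R+1$ contribute to the inner product. The sum of $f'_kS_ke_k$ over these indices has norm $|\cdot|_R\preceq R^{H+1/2}$. This is clear for $R=1$. For $R\ge2$ it follows from Lemma \ref{sums}(c), applied at each point of the layer, and from \eqref{bias}. By Lemma \ref{layers} and \eqref{elem}, the coefficient of each $\eta_i$ is
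\[
\preceq\max_Rn^{-H}R^{H+1/2}\lambda_R^q\le Cn^{-\gamma_*}.
\]
So the second sum is $\preceq n^{1/2-\gamma_*}$.

\medskip\noindent\emph{Third sum.} It is a quadratic form in $\eta$, whose variance given $\WW$ is at most $2\sum_k(f_k')^2\varsigma_k^2\preceq n^{1-2\gamma_*}$. Its conditional mean is $\sigma^{-1}\sum_kA_k$, where $A_k=n^{-H}f_k'\langle u_k,e_k\rangle$ is local at $k$. By \eqref{elem}, the layer of index $R'$ contributes
\[
\preceq n^{-H}(R')^H\lambda_{R'}^q\le Cn^{-\gamma_*}(R')^{-1/2}
\]
to $A_k$. Hence $A_k\preceq n^{-\gamma_*}$. We claim that
\begin{equation}\label{trace}
E_RA_k\preceq n^{-\gamma_*}R^{-1/2}\qquad\text{for }R\le k+1 .
\end{equation}
The layers $R'>R$ satisfy this bound, as we just saw. For $r\le R$, we have
\[
E_R\big[f_k'\,E_rg'(\xi_k)\big]=E_R\big[(E_rf'_k)\,g'(\xi_k)\big].
\]
Here $E_rf'_k=\phi(E_r\beta_k)$, where $\phi$ is the convolution of $f'$ with a Gaussian law of bounded variance. So $\phi\in\cC^{q-1}$ with uniform constants, and Lemma \ref{cond} bounds the last display by $R^{-(q-1)h}$. By \eqref{cov}, the region $r\le R$ contributes $\preceq n^{-H}R^{H-qh}$ to $E_RA_k$. With \eqref{elem}, this proves \eqref{trace}.

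Lemma \ref{sums}(b), with $a=\frac12$, now gives $\sum_kA_k\preceq n^{1/2-\gamma_*}$. Part (a) follows by taking the maximum over $m$.

\step{5} \emph{Proof of part (b).} By part (a), we may assume that $\gamma>\gamma_*$. Then $\gamma>H$, which forces $H<\frac12$ and $q\ge3$. We carry out Steps 1--3 with the weight $f$, and with $M$ the largest power of two not exceeding $n^{1-2\gamma}$.

We have $\lambda_R^q\le C(R^{-q(1-H)}+n^{-qH})$ and $q(1-H)>1+H$. Therefore \eqref{V0} gives
\begin{equation}\label{balance}
\varsigma_t\preceq n^{-H}M^{-1/2}+n^{1/2-qH}\le Cn^{-\gamma},
\end{equation}
where the last inequality uses $\gamma\le\frac{1+2H}4$. By \eqref{Bclose}, $\sup_{t\le1}|B_t-\wt B_t|\preceq n^{-\gamma}$.

Let $m$ be a multiple of $M$, and let $\omega$ be the indicator of $[M,m)$. We apply \eqref{transport} to $\Psi(y,z)=\omega\cdot z$, so we must bound $\omega\cdot V^1$ and $\omega\cdot V^2$.

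The vector $\Pi_L\omega$ is a combination, with coefficients in $[-1,1]$, of the indicators of at most three intervals $I\in\cD_L$. For each of them, \eqref{T} gives
\begin{align*}
|P_L\bar T\1_I|&=\Big(\frac ML\sum_{J\in\cD_L}\big(T(I,J)+T(J,I)\big)^2\Big)^{1/2}\\
&\preceq\sqrt{M/L}\,\Big(L^{1-\gamma_0}+\max_{R>L}\sqrt{R/L}\,L^{3/2}R^{-qh}\Big)\le2\sqrt M\,L^{1/2-\gamma_0}.
\end{align*}
By \eqref{V1} and \eqref{smin}, $\omega\cdot V^1\preceq n^{1/2-\gamma_0}$.

Next, $Ds_J=\sigma^2s_J^{-1}\int_Jf(\beta_t)f'(\beta_t)\,n^{-H}e_t\,dt$. The Cauchy--Schwarz inequality gives
\[
\langle u_I,Ds_J\rangle^2\le\sigma^2\int_Jf'(\beta_t)^2\langle u_I,n^{-H}e_t\rangle^2dt .
\]
So the variance of $\omega\cdot V^2$ given $\WW$ is at most $2\sigma^2\int_0^Nf'(\beta_t)^2\varsigma_t^2dt\preceq n^{1-2\gamma}$.

We conclude that
\[
S_{[M,m)}-\sigma\int_M^mf(\wt\beta_t)\,dw_t\preceq n^{1/2-\gamma}.
\]
By \eqref{bias}, replacing $S_k$ by $X_k$ costs $\preceq1+n^{1-qh}$. On any interval of length $M$, including $[0,M)$, the partial sums of $X_k$ and the stochastic integral oscillate by $\preceq M^{1/2}\le n^{1/2-\gamma}$; this follows from Lemma \ref{sums}(c) and the Burkholder--Davis--Gundy inequality. Taking the maximum over $m$ and dividing by $\sqrt n$ completes the proof. \qed

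\begin{proof}[Proof of Corollary \ref{cor}]
(a) Since $f\circ\Upsilon\in\cC^{2q+2}$, it is enough to treat weights of the form $f(\cZ)$. The processes $a=\cZ-B$ and $\wt a=\wt\cZ-\wt B$ have bounded derivatives and stay in a fixed compact interval. By Gronwall's lemma, $\|a-\wt a\|_{C^1}\le C\sup|B-\wt B|\preceq n^{-\gamma_*}$.

Put $F(t,y)=F_n^{f(\cdot+y)}(t)$ and $G(t,y)=\sigma\int_0^tf(\wt B_s+y)dW_s$. Apply Theorem \ref{main}(a) to the translates of $f$, $f'$ and $f''$, and use the inequality $\sup|\phi|\le C\int(|\phi|+|\phi'|)$ in the variable $y$. This gives $\sup_{t,y}|\partial_y^i(F-G)|\preceq n^{-\gamma_*}$ for $i\le1$. In the same way, $\sup_{t,y}|\partial_y^iG|\preceq1$ for $i\le2$. By Fubini's theorem, applied given $\wt B$ in the second line,
\begin{align}
\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}f\big(B_{k/n}+a_{(k+1)/n}\big)g(\xi_k)&=F(t,a_t)-\int_0^t\partial_yF(s,a_s)\,da_s,\label{abel}\\
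\sigma\int_0^tf(\wt\cZ_s)\,dW_s&=G(t,\wt a_t)-\int_0^t\partial_yG(s,\wt a_s)\,d\wt a_s.\notag
\end{align}
The right-hand sides differ by $\preceq n^{-\gamma_*}$, uniformly in $t$. Replacing $a_{(k+1)/n}$ by $a_{k/n}$ costs $\preceq n^{-1/2}$.

(b) Here $q=2$ and $\gamma_*=2h-\frac12$. Put $\phi=(\Upsilon')^\nu$ and $z_k=\cZ_{k/n}$. By Taylor's formula, for $s\in[0,1]$ and up to errors $\preceq n^{-2h}$,
\begin{align*}
\big|n^H(\cX_{(k+1)/n}-\cX_{k/n})\big|^\nu&\approx\phi(z_k)|\xi_k|^\nu+n^{H-1}\phi_1(z_k)\chi_1(\xi_k)+n^{-H}\phi_2(z_k)\chi_2(\xi_k),\\
\phi(\cZ_{(k+s)/n})&\approx\phi(z_k)+n^{-H}\phi'(z_k)(b_{k+s}-b_k).
\end{align*}
The functions $\phi_i$ are smooth and bounded, with bounded derivatives, and the $\chi_i$ are odd with polynomial growth. Lemma \ref{sums}, Lemma \ref{cond}(b) and the identity \eqref{abel} show that the partial sums of $\phi_i(z_k)\chi_i(\xi_k)$ and of $\phi'(z_k)(b_{k+s}-b_k)$ are $\preceq n^{1-h}$. After division by $\sqrt n$, all the corrections are therefore $\preceq n^{1/2-2h}$. What remains is the weighted variation with weight $\phi(\cZ)=\cV(\cX)^\nu$, to which (a) applies.
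\end{proof}

\section{Proof of Theorem \ref{lower}}

Fix any coupling, and write $F=F_n^f$, $\Delta=\Delta_n^f$ and $G(t)=\sigma\int_0^tf(\wt B_s)dW_s$. Let $\wt F$ be the weighted variation \eqref{Fn} computed from $\wt B$.

\step{1} \emph{Proof of (a).} If $H\ge\frac12$, take $t=1/(2n)$. Then $F(t)=0$, so $E\Delta\ge E|G(t)|\ge cn^{-1/2}$.

If $H<\frac12$, take $\ell=\lceil n^{1/2-H}\rceil$ and $t=\ell/n$. By the mean value theorem and the growth conditions,
\[
|F(t)-\wt F(t)|\le n^{H-1/2}\Delta\sum_{k<\ell}A_k,
\]
where $EA_k\le C$ whatever the coupling. Hence $|G(t)-\wt F(t)|\le A\Delta$ with $EA\le C$.

Given $\wt B$, the variable $\wt F(t)$ is constant, while $G(t)$ is Gaussian. Its variance exceeds $\sigma^2f(0)^2t/2$ with probability tending to one. So $|G(t)-\wt F(t)|\ge c\sqrt t$ with probability at least $3/4$, for small $c$ and large $n$. Also $A\le4C$ with probability at least $3/4$. It follows that $E\Delta\ge c'\sqrt t\ge c'n^{-(1+2H)/4}$.

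\step{2} \emph{Proof of (b).} From now on $f=\exp$. Put $\omega_k=\exp((k/n)^{2H})$ and
\[
a_k=\Cov(\xi_k,B_{k/n})=\tfrac12n^{-H}\big((k+1)^{2H}-k^{2H}-1\big).
\]
The Cameron--Martin formula gives
\[
EF(1)=n^{-1/2}\sum_{k<n}\omega_k^{1/2}\,Eg(\xi_0+a_k),\qquad Eg(\xi_0+a)=c_qa^q(1+O(|a|)).
\]
For $H\ne\frac12$, the $a_k$ with $k\ge1$ have a constant sign. They satisfy $|a_k|\le Cn^{-h}$, and $|a_k|\ge cn^{-h}$ for $k\ge n/2$. Since $EG(1)=0$, we get $E\Delta\ge|EF(1)|\ge cn^{1/2-qh}$.

\step{3} \emph{Proof of \eqref{exact}.} Let $g=H_q$. The upper bound is Theorem \ref{main}(b). Steps 1 and 2 give the lower bound unless $2h<\min(\frac12,qh-\frac12)$. So we assume that $h<\frac14$ and $2(q-2)h>1$.

Write $d=k-j$ and $a_{jk}=\Cov(\xi_j,B_{j/n}+B_{k/n})=O(n^{-h})$. By the Cameron--Martin formula,
\[
EF(1)^2=\frac1n\sum_{0\le j,k<n}\omega_j\omega_k\,e^{-\frac12|d/n|^{2H}}\sum_{i=0}^q\binom qi^2(q-i)!\,(a_{jk}a_{kj})^i\rho(d)^{q-i}.
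\]
The terms with $i\ge2$ contribute $O(n^{-4h})$, because $\sum_d(1+|d|)^{-2(q-2)h}<\infty$. For the same reason, and since $4h<1$,
\begin{equation}\label{tail}
\sum_d|\rho(d)|^q\min\big(1,(1+|d|)/n\big)=O(n^{-4h}).
\end{equation}
Put $\Omega_H=\int_0^1e^{2t^{2H}}dt$, so that $EG(1)^2=\sigma^2\Omega_H$. As $\omega_k$ is monotone and bounded, $n^{-1}\sum_j\omega_j\omega_{j+d}=\Omega_H+O((1+|d|)/n)$. Therefore, up to $O(n^{-4h})$, the difference $EF(1)^2-EG(1)^2$ equals
\begin{equation}\label{second}
\frac{q!}n\sum_{j,k}\omega_j\omega_k\Big[\big(e^{-\frac12|d/n|^{2H}}-1\big)\rho(d)^q+q\,e^{-\frac12|d/n|^{2H}}a_{jk}a_{kj}\,\rho(d)^{q-1}\Big].
\end{equation}

\medskip\noindent\emph{Case 1: $H>\frac34$.} The first term in the bracket contributes $O(n^{-4h})$, by \eqref{tail}. The second is nonnegative, and the diagonal $j=k\ge n/2$ alone contributes at least $cn^{-2h}$.

\medskip\noindent\emph{Case 2: $H<\frac14$.} As $j\to\infty$, the bounded quantity $n^Ha_{j,j+d}$ tends to $\ell_d=\frac12(|d|^{2H}-|d-1|^{2H}-1)$. By dominated convergence, $n^{2H}$ times \eqref{second} tends to
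\[
q!\,\Omega_H\sum_{d\in\mathbb Z}\Big(q\,\ell_d\ell_{-d}\,\rho(d)^{q-1}-\tfrac12|d|^{2H}\rho(d)^q\Big).
\]
The term $d=0$ of the series equals $q$. For $d\ge1$, the numbers $|\rho(d)|$ decrease and have sum $\frac12$, so $|\rho(d)|\le1/(2d)$. Since $|\ell_d|\le1$, the terms $d\neq0$ add up to at most $(q+\frac14)2^{2-q}<q$ in absolute value. So the limit is positive.

\medskip
In both cases $EF(1)^2-EG(1)^2\ge cn^{-2h}$. On the other hand, $|F(1)|+|G(1)|\preceq1$ by Lemma \ref{sums}(c). Truncating this variable at $n^\varepsilon$ gives
\[
|EF(1)^2-EG(1)^2|\le n^\varepsilon E\Delta+O(1/n).
\]
Hence $E\Delta\ge cn^{-2h-\varepsilon}$ for every $\varepsilon>0$ and all large $n$. \qed

\medskip\noindent\textbf{Remark.} Informally, the exponent $\frac{1+2H}4$ comes from two competing costs. To make the sums of $g(\xi_k)$ over blocks of length $M$ independent of the path, one has to change each $\xi_k$ by about $M^{-1/2}$. This moves $B$ by $n^{-H}M^{-1/2}$, which is the first term of \eqref{balance}. Leaving the sums unmatched inside the blocks costs $(M/n)^{1/2}$. For $H<\frac12$ the two costs are equal at $M=n^{1/2-H}$, where both are $n^{-(1+2H)/4}$. For $H\ge\frac12$ one can take $M=1$, and moving $B$ never dominates.

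\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cond}]
Fix $p$. If $R$ is smaller than a constant depending on $p$, both claims follow from H\"older's inequality. For larger $R$, put $R'=R/4$. By Jensen's inequality, it is enough to bound $E_{R'}$ in place of $E_R$. By \eqref{cones}, $K$ meets neither $K_k$ nor $K_{k'}$ below the height $R'$.

Write $\zeta=\zeta^>+\zeta^<$, with $\zeta^>=E_{R'}\zeta$. By \eqref{cov}, the covariance of $\zeta^>$ is $O(R^{2H-2})$. The covariance of $\zeta$ is uniformly nondegenerate, because $\sup_{d\ne0}|\rho(d)|<1$. Hence so is that of $\zeta^<$.

On the linear span of $\zeta$, the operator $E_{R'}$ has norm at most $CR^{H-1}$. It therefore maps the $l$th chaos of $\zeta$ into the $l$th chaos of $\WW$, with norm at most $(CR^{H-1})^l$. We use hypercontractivity on each chaos and sum a geometric series. For every function $\Theta'$ of $\zeta$ orthogonal to the polynomials of degree less than $i$, this gives
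\begin{equation}\label{geb}
\|E_{R'}\Theta'\|_{2p}\le CR^{i(H-1)}\|\Theta'\|_2 .
\end{equation}
This proves (a) when $\Phi$ is constant.

In general, let $A=\Cov(U,\zeta^<)\Cov(\zeta^<)^{-1}$ and $U^*=U-A\zeta$. By \eqref{cov}, the deterministic matrix $A$ is bounded and satisfies $|A|\preceq\lambda_R$. The vector $\zeta^<$ is uncorrelated with $U^*$, and hence independent of $\cG_{R'}\vee\sigma(U^*)$. Taylor's formula for $\Phi(U^*+A\zeta)$ gives
\[
\Phi(U)=\sum_{|\iota|<j}\Phi_\iota(U^*)\,\zeta^\iota+\mathcal R,\qquad\Phi_\iota(U^*)\preceq\lambda_R^{|\iota|},\qquad\mathcal R\preceq\lambda_R^j,
\]
where $\iota$ is a multi-index. By the independence just noted,
\[
E_{R'}[\Phi_\iota(U^*)\,\zeta^\iota\Theta]=E_{R'}[\Phi_\iota(U^*)]\;E_{R'}[\zeta^\iota\Theta].
\]
The function $\zeta^\iota\Theta$ is orthogonal to the polynomials of degree less than $j-|\iota|$. So (a) follows from \eqref{geb}.

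For (b), put $\zeta=b_{k+s}-b_k$. Gaussian integration by parts gives
\[
E_{R'}[\phi(\beta_k)\zeta]=E_{R'}[\phi(\beta_k)]\,E_{R'}\zeta+E_{R'}[\phi'(\beta_k)]\Cov(\beta_k,\zeta\,|\,\cG_{R'}),
\]
and both terms are $\preceq\lambda_R$ by \eqref{cov}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gamma}]
If $\dist(Q,Q')>2R$, then $\Gamma_R(Q,Q')=0$ by conditional independence. Otherwise, let $k\in Q$ and $k'\in Q'$, so that $k,k'\ge R$ and $d=|k-k'|\le4R$. Put $\Theta=g(\xi_k)g(\xi_{k'})$ and $c(d)=E\Theta$. Then $|c(d)|\le C(1+d)^{-2qh}$ and $\sum_{d\in\mathbb Z}c(|d|)=\sigma^2$.

For $1\le j<2q$, let $\Theta_j$ be the component of $\Theta$ in the $j$th chaos. We claim that
\begin{equation}\label{thetaj}
\Theta_j\preceq(1+d)^{-(2q-j)h}.
\end{equation}
This is clear for $d=0$. For $d\ne0$, a unit vector of the $j$th chaos of $(\xi_k,\xi_{k'})$ is a polynomial of degree $j$ with bounded coefficients. Consider a monomial $\xi_k^i\xi_{k'}^{i'}$ with $i+i'\le j$, and say $i\le j/2$. The function $x^ig(x)$ has Hermite rank at least $q-i$, so
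\[
|E[\Theta\,\xi_k^i\xi_{k'}^{i'}]|\le C|\rho(d)|^{q-i}\le C|\rho(d)|^{q-j/2}.
\]
This bounds $\|\Theta_j\|_2$, and hypercontractivity gives \eqref{thetaj}.

If $g$ is even or odd, then $\Theta$ is an even function of $(\xi_k,\xi_{k'})$, so $\Theta_1=0$. Apply Lemma \ref{cond} to $\Theta_j$ for $\kappa\le j<2q$, and to the remainder $\Theta-c(d)-\sum_{j<2q}\Theta_j$ with $j=2q$. It also gives $E_RX_k\,E_RX_{k'}\preceq R^{-2qh}$. Since $\lambda_R\le CR^{-h}\le C'(1+d)^{-h}$, we obtain
\[
\Cov(X_k,X_{k'}\,|\,\cG_R)-c(d)\,E_R[f_kf_{k'}]\preceq R^{-\kappa h}(1+d)^{-(2q-\kappa)h}.
\]
Summed over $Q\times Q'$, these errors are $\preceq R(R^{-\kappa h}+R^{1-2qh})\le2R^{1-\gamma_0}$.

It remains to treat $\sum c(d)E_R[f_kf_{k'}]$. We have
\begin{equation}\label{bdry}
\sum_{k\in Q}\ \sum_{k'\in\mathbb Z\setminus Q}|c(|k-k'|)|\le2\sum_{d\ge1}(d\wedge R)\,|c(d)|\preceq1+R^{2-2qh}\le2R^{1-\gamma_0},
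\end{equation}
which settles the case $Q\ne Q'$.

If $Q=Q'$, write $f_kf_{k'}=\frac12(f_k^2+f_{k'}^2)-\frac12(f_k-f_{k'})^2$. Since $(f_k-f_{k'})^2\preceq(d/R)^{2h}$, the last term contributes $\preceq R(R^{-2h}+R^{1-2qh})$. By \eqref{bdry}, the first term contributes $\sigma^2\sum_{k\in Q}E_Rf_k^2$, up to an error $\preceq R^{1-\gamma_0}$. Finally, Taylor's formula and Lemma \ref{cond}(b) give, for $s\in[0,1]$,
\[
E_R\big[f^2(\beta_{k+s})-f_k^2\big]\preceq n^{-H}\lambda_R+n^{-2H}\le CR^{-2h}.
\]
So $\sigma^2\sum_{k\in Q}E_Rf_k^2-E_R\,v(Q)\preceq R^{1-2h}\le R^{1-\gamma_0}$, and the lemma follows.
\end{proof}

\end{document}
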